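\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Mtheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The complex Yang--Mills equation on the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang--Mills equation, complex saddle points, Bogomolny bound, movable singularities}
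\subjclass[2020]{53C07, 58E15, 34M35, 70S15}

\begin{document}

\begin{abstract}
We study the critical points of the holomorphic Yang--Mills action for $\SL(2,\C)$-connections on the round four-sphere, that is, the smooth complex saddles of Euclidean $\SU(2)$ gauge theory.

We prove that each of the bundles of charge $0$ and $\pm1$ carries infinitely many such saddles whose action is not real. In charge $\pm1$ we also find saddles whose actions are real and tend to $-\infty$. Thus both the reality of the action and the Bogomolny bound fail for solutions of the complexified equation. The solutions are glued from two halves. The existence of the halves rests on a monotonicity formula along the nodal curves of a harmonic function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Preparation and motivation}

Let $\Sph^4$ be the round unit sphere, and let $E_k\to\Sph^4$ be the complex rank two bundle with trivial determinant and second Chern number $k$. Extend the Hodge star complex linearly. The {\em action} of a smooth $\SL(2,\C)$-connection $\nabla$ on $E_k$ is
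\begin{equation}
\cS(\nabla)=-\int_{\Sph^4}\tr(F_\nabla\wedge\ast F_\nabla)\in\C .
\end{equation}
It is holomorphic in $\nabla$ and invariant under complex gauge transformations. Its critical points are the solutions of
\begin{equation}\label{eq:YM}
d_\nabla\ast F_\nabla=0,
\end{equation}
which we call {\em complex Yang--Mills connections}. By conformal invariance, each gives a solution on $\R^4$ whose curvature is $O(|x|^{-4})$. For $\SU(2)$-connections the action is real and obeys the Bogomolny bound:
\begin{equation}\label{eq:bound}
\cS(\nabla)\in[\,8\pi^2|k|,\infty).
\end{equation}

Complex solutions matter even for the real theory. In semiclassical analysis the actions of classical solutions are candidate singularities of Borel transforms \cite{tH}, and the complex critical points label the Lefschetz thimbles into which a path integral is decomposed \cite{Wit}. This poses the problem of finding them. Behtash, Dunne, Sch\"afer, Sulejmanpasic and \"Unsal \cite{BDSSU} found exact saddles of non-real action in quantum mechanics, and argued that complex saddles should also be present in four-dimensional gauge theories. Nekrasov \cite{Nek} described the complex saddles of algebraic integrable systems, and Krichever and Nekrasov \cite{KN} constructed large families for two-dimensional sigma models. These constructions rely on integrability, which is not available for \eqref{eq:YM}.

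Two kinds of smooth solutions of \eqref{eq:YM} on $\Sph^4$ are classical. The first are the instantons \cite{ADHM} and their complex deformations, whose action is $8\pi^2|k|$. The second are non-self-dual $\SU(2)$-connections, such as those of Sibner, Sibner and Uhlenbeck \cite{SSU} and of Sadun and Segert \cite{SS}. Both kinds satisfy \eqref{eq:bound}. As far as we know, the following basic case of the problem has remained open:
\begin{quote}
\em Is there a smooth complex Yang--Mills connection on $E_k$ whose action is not real, or lies below $8\pi^2|k|$?
\end{quote}
We show that both occur.

\subsection{Main results}

Define the constants
\begin{gather*}
P=\frac{\Gamma(1/4)^2}{\sqrt{2\pi}},\qquad
L_0=\int_0^\infty\frac{3\,dy}{\sqrt{1+y^6}},\qquad
L_1=\int_0^\pi\frac{dt}{\sin^{1/3}t},\\
c_0=\frac{4\pi^2P^4}{3L_0^3}>0,\qquad c_1=-\frac{54\pi^2P^4}{L_1^3}<0 .
\end{gather*}

\begin{Mtheorem}[Saddles of non-real action]\label{thm:nonreal}
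Let $k\in\{0,1,-1\}$. There is $\nu\in\C$ with $0<\Im\nu<1$ such that, for infinitely many positive integers $n$, the bundle $E_k$ carries a smooth complex Yang--Mills connection $\nabla_n$ with
\[
\cS(\nabla_n)=c_{|k|}\,(n+\nu)^4+O(n^2).
\]
In particular, $|\Im\cS(\nabla_n)|$ grows like $n^3$.
\end{Mtheorem}

\begin{Mtheorem}[Saddles of negative action]\label{thm:negative}
Let $k=\pm1$. There is $\nu\in\R$ such that, for every large integer $n$, the bundle $E_k$ carries a smooth complex Yang--Mills connection $\nabla_n$ whose action is real and satisfies
\[
\cS(\nabla_n)=16\,c_1\,(n+\nu)^4+O(n^2).
\]
In particular, the real critical values of $\cS$ are not bounded below.
\end{Mtheorem}

\begin{remark}
For large $n$ these connections are neither self-dual nor anti-self-dual, and they do not reduce to a real form of $\SL(2,\C)$. Indeed, a real form gives a real action, $\SU(2)$ gives \eqref{eq:bound}, and $\SL(2,\R)$-bundles over $\Sph^4$ are trivial. Taking direct sums with instantons, we get solutions of both kinds on every $\SL(d,\C)$-bundle over $\Sph^4$ with $d\geqslant4$.

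We make no claim about $|k|\geqslant2$ in rank two, or about negative actions on $E_0$. Nor do we decide whether these saddles contribute to a given path integral.
\end{remark}

\begin{remark}
The proofs use the ans\"atze of Wu and Yang \cite{WY} and of Corrigan, Fairlie and Wilczek \cite{CF,Wil}. The latter needs a nowhere vanishing solution of the Yamabe equation. Positive solutions give only instantons, by Obata's theorem \cite{Ob}. The sign-changing solutions of Ding \cite{Di}, and those that Fern\'andez and Petean \cite{FP} obtain by double shooting along isoparametric families, give singular connections. We also shoot from both ends, but with complex data, and so we must keep zeros and movable singularities off the real interval. The elliptic asymptotics go back to Boutroux \cite{Bo}. Correcting the energy so that it stays bounded at a singularity is a standard device in the study of Painlev\'e type equations; see \cite{HL,FH}. The main new step is Proposition~\ref{prop:model}.
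\end{remark}

\subsection{Organization}

Section~\ref{sec:red} reduces \eqref{eq:YM} to a scalar equation on an interval with singular ends. Section~\ref{sec:model} constructs a bounded complex solution of the scale invariant model equation at each end. In Section~\ref{sec:solve} we glue rescaled perturbations of these solutions and prove the two Main Theorems.

\section{Dimensional reduction}\label{sec:red}

Both reductions lead to a {\em profile equation}
\begin{equation}\label{eq:profile}
w''+w^3+g(Z)\,w=0,\qquad 0<Z<L,
\end{equation}
for a complex valued function $w$, where $g$ is real and real analytic.

\begin{definition}
The end $Z=0$ has {\em type I} if $Z^2g$ is a holomorphic function of $Z^3$ near $0$, with value $\gamma=\frac14$ at $0$. A solution is {\em regular} there if $Z^{-1/2}w$ is a holomorphic function of $Z^3$ that is nonzero at $0$. In this case we set $w_0=0$.

The end has {\em type II} if $Z^2g$ is a holomorphic function of $Z^6$ with value $\gamma=7$ at $0$, and a regular solution $w_0$ is given. Here {\em regular} means that $Zw$ is a holomorphic function of $Z^6$ with value $3i$ at $0$.

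At the end $Z=L$ we use the same terms, with $L-Z$ in place of $Z$.
\end{definition}

\begin{lemma}[Reduction in charge zero]\label{lem:red0}
For $y>0$ put
\[
Z=\int_0^y\frac{3\,d\eta}{\sqrt{1+\eta^6}}\in(0,L_0),\qquad g=\frac{y^4}{9}+\frac{7}{9y^2}.
\]
The left end has type II, with $w_0=i/y$, and the right end has type I. A solution $w$ of \eqref{eq:profile} that is regular at both ends gives a smooth complex Yang--Mills connection on $E_0$ with
\begin{equation}\label{eq:S0}
\cS=-4\pi^2\int_0^{L_0}(w^4-y^{-4})\,dZ .
\end{equation}
\end{lemma}

\begin{proof}
Regard $\Sph^4$ as the unit sphere of $\Im\mathbb H\oplus\R^2$. Let $x\in\Im\mathbb H=\mathfrak{su}(2)$ be the first component, and write $|x|=\tanh r$. The set $0<|x|<1$ is conformal to the product of punctured hyperbolic $3$-space, with radial coordinate $r$, and the unit circle. Let $\varpi=\hat x^{-1}d\hat x=|x|^{-2}\Im(\bar x\,dx)$, where $\hat x=x/|x|$. The Wu--Yang ansatz is
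\[
\nabla=d+\tfrac12(1-K(r))\,\varpi,\qquad
F_\nabla=-\tfrac12K_r\,dr\wedge\varpi+\tfrac14(K^2-1)\,\varpi\wedge\varpi .
\]
The action and equation \eqref{eq:YM} become
\[
\cS=8\pi^2\int_0^\infty\Big(K_r^2+\frac{(K^2-1)^2}{2\sinh^2r}\Big)dr,\qquad
K_{rr}=\frac{K(K^2-1)}{\sinh^2r}.
\]
Put $y=\sinh^{1/3}r$, so that $dZ=y^{-2}dr$, and put $K=-iyw$. The equation for $K$ turns into \eqref{eq:profile} with $g=y^3y_{rr}+y^{-2}$, which is the stated function. The solution $K=1$ corresponds to $w_0$.

Near the left end, $Z/(3y)$ is a holomorphic function of $y^6$ with value $1$. Near the right end, $\frac23y^2(L_0-Z)$ is a holomorphic function of $y^{-6}$ with value $1$. This gives the types. Since $|x|^2=y^6/(1+y^6)$, regularity of $w$ makes $K$ an analytic function of $|x|^2\in[0,1]$, equal to $1$ at $x=0$. So $\nabla$ is smooth on $\Sph^4$. Integration by parts gives $\cS=-4\pi^2\int(K^4-1)\sinh^{-2}r\,dr$, which is \eqref{eq:S0}.
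\end{proof}

\begin{lemma}[Reduction in charge one]\label{lem:red1}
For $0<t<\pi$ put
\[
Z=\int_0^t\frac{d\eta}{\sin^{1/3}\eta}\in(0,L_1),\qquad g=\frac{1}{9\sin^{4/3}t}.
\]
Then $g(L_1-Z)=g(Z)$, and both ends have type I. A nowhere vanishing solution $w$ of \eqref{eq:profile} that is regular at both ends gives smooth complex Yang--Mills connections on $E_1$ and $E_{-1}$ with
\begin{equation}\label{eq:S1}
\cS=162\pi^2\int_0^{L_1}w^4\,dZ-8\pi^2 .
\end{equation}
\end{lemma}

\begin{proof}
We recall the ansatz of \cite{CF,Wil} in geometric form. For a smooth function $\phi=e^\psi:\Sph^4\to\C\setminus\{0\}$, define a connection on the positive spinor bundle and a function $s_\phi$ by
\[
\nabla_v=\nabla^{\rm LC}_v-\tfrac14(v\cdot d\psi-d\psi\cdot v),\qquad
s_\phi=6\phi^{-3}(2\phi-\Delta\phi).
\]
For real $\psi$, these are the spin connection and the scalar curvature of $\phi^2$ times the round metric. That metric has no Weyl curvature. The second Bianchi identity therefore expresses $d_\nabla\ast F_\nabla$ linearly in terms of $ds_\phi$, and the decomposition of the curvature tensor \cite{AHS} gives
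\[
-\tr(F_\nabla^+\wedge F_\nabla^+)=\tfrac1{48}\,s_\phi^2\,\phi^4\,\mathrm{vol}.
\]
The constant can be read off from $\phi=1$, which is the basic instanton. Both statements are pointwise identities between holomorphic functions of a finite jet of $\psi$, so they also hold for complex $\psi$. By Chern--Weil theory, $-\int\tr(F_\nabla\wedge F_\nabla)=8\pi^2$. Hence, if $s_\phi=12$, that is, if
\begin{equation}\label{eq:yamabe}
\Delta\phi-2\phi+2\phi^3=0,
\end{equation}
then $\nabla$ solves \eqref{eq:YM} and $\cS=6\int\phi^4\,\mathrm{vol}-8\pi^2$. Pulling back by a reflection changes the sign of $k$.

Now view $\Sph^4$ as the unit sphere in the space of traceless real symmetric $3\times3$ matrices, and let $p=3\sqrt6\det$ be Cartan's isoparametric cubic \cite{Ca}. It satisfies $|dp|^2=9(1-p^2)$ and $\Delta p=-18p$. Write $p=\cos t$. For functions of $t$ it follows that
\[
\Delta=9(\partial_t^2+\cot t\,\partial_t),\qquad
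\int_{\Sph^4}(\,\cdot\,)\,\mathrm{vol}=\frac{4\pi^2}{3}\int_0^\pi(\,\cdot\,)\sin t\,dt .
\]
The substitution $\phi=\frac3{\sqrt2}\,w\sin^{-1/3}t$ turns \eqref{eq:yamabe} into \eqref{eq:profile}, and gives \eqref{eq:S1}. Finally, $\frac23Zt^{-2/3}$ is a holomorphic function of $t^2$ with value $1$ at $0$. So the ends have type I, and regularity means that $\phi$ is a nonzero analytic function of $p$ near $p=\pm1$.
\end{proof}

\section{On the model equation at an end}\label{sec:model}

\subsection{Rescaling}

Fix an end, placed at $Z=0$. Under the substitution $w(Z)=\lambda W(\lambda Z)$, equation \eqref{eq:profile} becomes
\begin{equation}\label{eq:scaled}
W''+W^3+GW=0,\qquad G(X)=G_\lambda(X)=\lambda^{-2}g(X/\lambda).
\end{equation}
The {\em model equation} is the limit $\lambda=\infty$, in which $G=\gamma X^{-2}$. The energy
\[
H=\tfrac12W'^2+\tfrac14W^4+\tfrac12GW^2
\]
satisfies $H'=\frac12G'W^2$.

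\begin{lemma}[Regular solutions]\label{lem:series}
Let $\alpha\in\C\setminus\{0\}$. For large $|\lambda|$, including $\lambda=\infty$, equation \eqref{eq:scaled} has a unique solution of the form
\[
W_\lambda=X^{1/2}v(X^3)\quad\text{(type I)},\qquad
W_\lambda=\lambda^{-1}w_0(X/\lambda)+X^5v(X^6)\quad\text{(type II)},
\]
with $v(0)=\alpha$. The function $v$ is holomorphic on a fixed disc and depends holomorphically on $\lambda^{-3}$. For $\lambda=\infty$, the term $\lambda^{-1}w_0(X/\lambda)$ means $3i/X$.
\end{lemma}

\begin{proof}
Substitution gives $xv''+\kappa v'=\Phi(x,v,\lambda^{-3})$, where $\Phi$ is holomorphic, and $\kappa=1$ in type I and $\kappa=\frac52$ in type II. Equivalently,
\[
v(x)=\alpha+\int_0^x\!\int_0^1\sigma^{\kappa-1}\,\Phi\big(\sigma\xi,v(\sigma\xi),\lambda^{-3}\big)\,d\sigma\,d\xi .
\]
On a small disc the right hand side is a contraction near the constant function $\alpha$.
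\end{proof}

The rest of this section proves the following result.

\begin{proposition}[A bounded model solution]\label{prop:model}
For each type there is an $\alpha$ such that $W_\infty$ exists on $(0,\infty)$ and has positive real part, $W_\infty$ and $W'_\infty$ are bounded on $[1,\infty)$, and $H(X)\to-\frac14$ as $X\to\infty$.
\end{proposition}

\subsection{A corrected energy}

\begin{lemma}\label{lem:energy}
Let $W$ solve the model equation along a path in $\{|X|\geqslant r\}$, where $r>0$. Suppose that on this path $|1+W|\geqslant\frac1{10}(1+|W|)$, and that $\ell=\log(1+W)$ is a continuous branch with $|\Im\ell|\leqslant4\pi$. Put $\omega=2W'(1+W)^{-3}$ and
\[
\widehat H=H+G'\ell'-G''\ell+G'''\omega\ell .
\]
Then, with $C$ depending only on $r$,
\begin{equation}\label{eq:energy}
|\widehat H'|\leqslant C|X|^{-3}\big(1+|\widehat H|\big),\qquad
|H-\widehat H|\leqslant C|X|^{-3}\big(1+|W|+|\widehat H|^{1/2}\big).
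\end{equation}
\end{lemma}

\begin{proof}
Let $M=1+|W|$. We have $|\ell|\leqslant CM$ and $|W'|\leqslant C(M^2+|H|^{1/2})$. Hence $|H-\widehat H|\leqslant C|X|^{-3}(M+|H|^{1/2})$. This gives $|H|\leqslant C(M+|\widehat H|)$, and then the second inequality. Next,
\[
\widehat H'=G'\big(\ell''+\tfrac12W^2\big)+G'''\big((\omega'-1)\ell+\omega\ell'\big)+G''''\omega\ell ,
\]
and the equation gives
\[
\ell''+\tfrac12W^2=\frac{\frac12W^2-GW-2H}{(1+W)^2},\qquad
\omega'=1+O\big(M^{-1}+|H|M^{-4}\big).
\]
So the coefficients of $G'$, $G'''$ and $G''''$ are $O(1+|H|M^{-2})=O(1+|\widehat H|)$.
\end{proof}

By Gr\"onwall's inequality, $\widehat H$ stays bounded along any such path on which $\int|X|^{-3}|dX|$ is finite. Wherever $\widehat H$ is bounded we have $|W'|\leqslant C(1+|W|^2)$, and $u=1/W$ satisfies
\begin{equation}\label{eq:u}
u'^2=-\tfrac12-Gu^2+2Hu^4=-\tfrac12+O(|u|^2)\qquad\text{where }|u|\leqslant1 .
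\end{equation}
Thus, as long as $u$ is small, $u'$ stays close to one of the two values $\pm i/\sqrt2$.

\subsection{A monotonicity formula}

Let $W$ be the model solution with $\alpha=1$, and put $V(z)=e^zW(e^z)$, where $z=s+i\theta$. Then $V$ solves the autonomous equation
\begin{equation}\label{eq:V}
V''-3V'+(2+\gamma)V+V^3=0 .
\end{equation}
Let $\mu=\frac32$ in type I and $\mu=6$ in type II. For $s\ll0$ the function $V$ is holomorphic in $\xi=e^{\mu z}$, and equals $\xi+O(\xi^2)$ or $3i+\xi+O(\xi^2)$ respectively. It is imaginary for imaginary $\xi$. Hence $\Re V>0$ when $s\ll0$ and $|\theta|<\Theta:=\pi/(2\mu)$.

For $|\theta|\leqslant\Theta$, continue $V$ to the right along the horizontal line of height $\theta$. The function $W^\theta(X)=V(\log X+i\theta)/X$ is the model solution with $\alpha=e^{i\mu\theta}$. For $|\theta|<\Theta$ define the {\em exit time}
\[
\tau(\theta)=\sup\{s:\ V\text{ exists and }\Re V>0\text{ on }(-\infty,s)+i\theta\}\in(-\infty,\infty].
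\]
It is lower semicontinuous, and $V$ is holomorphic on $\Omega=\{s+i\theta:\ |\theta|<\Theta,\ s<\tau(\theta)\}$. We want to show that $\tau$ is infinite somewhere.

A {\em nodal arc} is an arc on which $\Re V=0$ and $V'\neq0$. On such an arc write
\[
V=iY,\qquad V'=a+ib,\qquad J=ab .
\]
Since $V'dz=i\,dY$, we have $ds=b\,dY/|V'|^2$ and $d\theta=a\,dY/|V'|^2$. By \eqref{eq:V}, the imaginary part of $d(\frac12V'^2)=iV''dY$ reads $dJ=3a\,dY$. This yields the monotonicity formula
\begin{equation}\label{eq:mono}
dJ=3|V'|^2\,d\theta ,
\end{equation}
and, where $b\neq0$,
\begin{equation}\label{eq:monos}
\frac{d\theta}{ds}=\frac J{b^2},\qquad\frac{dJ}{ds}=3\,\frac{|V'|^2}{b^2}\,J .
\end{equation}
We will also use the identity
\begin{equation}\label{eq:X4H}
X^4H=\tfrac12V'^2-VV'+\tfrac12(1+\gamma)V^2+\tfrac14V^4 ,
\end{equation}
which gives $\Im(X^4H)=J-aY$ on a nodal arc.

The next lemma computes the jump of $J$ across a singularity. Its sign agrees with \eqref{eq:mono} because $\gamma>0$.

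\begin{lemma}[Blow-up points]\label{lem:blowup}
Let $z_0=s_0+i\theta_0$ with $|\theta_0|\leqslant\Theta$. Suppose that $V$ exists with $\Re V\geqslant0$ on $(-\infty,s_0)+i\theta_0$, but does not extend past $z_0$. Then there are a sign $\epsilon$ and a radius $\rho>0$ such that $V$ extends holomorphically to the sector
\[
0<|z-z_0|<\rho,\qquad\Big|\arg\frac{z-z_0}{\epsilon i}\Big|<\frac{3\pi}4,
\]
on which $V\sim\epsilon i\sqrt2/(z-z_0)$. In this sector the zero set of $\Re V$ consists of a left and a right nodal arc. Both end at $z_0$ with a horizontal tangent, and $\Re V>0$ between them. On each arc, $J$ either vanishes identically, or has a constant sign and a nonzero finite limit at $z_0$. The two limits satisfy
\begin{equation}\label{eq:jump}
J_{\rm right}=J_{\rm left}+6\pi\gamma\,\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
Work with $W=W^{\theta_0}$ and $X=e^{z-i\theta_0}$. By Lemma~\ref{lem:energy}, $\widehat H$ is bounded as $s\uparrow s_0$. So $W$ is unbounded, since otherwise $W'$ would be bounded too. By \eqref{eq:u}, $u\to0$ and $u'\to c:=(\epsilon i\sqrt2)^{-1}$ for some sign $\epsilon$.

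Continue $V$ along small circles about $z_0$. As long as $|1/V-c(z-z_0)|\leqslant\frac12|c(z-z_0)|$, Lemma~\ref{lem:energy} bounds $\widehat H$, and \eqref{eq:u} gives
\[
\frac{d}{dz}\frac1V=u'-\frac uX=c+O(|z-z_0|).
\]
This improves the assumed bound. So $V$ extends to the sector, $\arg V$ is strictly monotone on each circle, and the zero set is as described. Also $\widehat H$ has a limit at $z_0$, because its derivative is bounded.

On the two arcs $V'=(c+o(1))Y^2$, so $|V'|/|b|\to1$. The claims about the sign and limit of $J$ now follow from \eqref{eq:monos}. Moreover $a=J/b=O(Y^{-2})$, so $\Im(X^4H)=J+o(1)$. We have
\[
X^4\widehat H=X^4H-2\gamma X\ell'-6\gamma\ell+o(1),\qquad
X\ell'=\frac{V'-V}{X+V}=\frac{V'}V-1+cX+o(1),
\]
and $\Im(V'/V)=-a/Y\to0$ on both arcs. Therefore $J-6\gamma\arg V$ has the same limit along the two arcs. The argument of $V$ is $-\epsilon\pi/2$ on the left arc and $\epsilon\pi/2$ on the right arc. This proves \eqref{eq:jump}.
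\end{proof}

When $\tau(\theta)<\infty$, let $J(\theta)$ be the value of $J$ at the exit point $\tau(\theta)+i\theta$. If this is a blow-up point, let $J(\theta)=J_{\rm left}$.

\begin{lemma}[The exit time]\label{lem:exit}
The function $\tau:(-\Theta,\Theta)\to(-\infty,\infty]$ is continuous, and the following hold.
\begin{enumerate}
\item[(a)] $J$ is strictly increasing on each component of $\{\tau<\infty\}$.
\item[(b)] $\tau$ is strictly increasing where $J>0$ and strictly decreasing where $J<0$. On such intervals, $|J|e^{-3\tau}$ does not decrease when $\tau$ increases.
\item[(c)] $\tau$ is finite near $\pm\Theta$. Moreover $J>0$ near $-\Theta$, and $J<0$ near $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $\tau=\infty$, continuity follows from lower semicontinuity. Suppose that $V$ is finite at an exit point. On a horizontal line, $x=\Re V$ solves
\[
x''-3x'+\big(2+\gamma+x^2-3(\Im V)^2\big)x=0,
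\]
so its first zero is simple, and $a<0$ there. The graph of $\tau$ is then locally a nodal arc with $\tau'=J/a^2$, and (a) and (b) hold locally by \eqref{eq:mono} and \eqref{eq:monos}.

Suppose that the exit point $z_0$ is a blow-up point with $\epsilon=1$. Since $\Re V>0$ on the line of height $\theta_0$ to the left of $z_0$, the left arc lies strictly below this line. It must rise to $z_0$, so $J_{\rm left}>0$ by \eqref{eq:monos}. By \eqref{eq:jump}, $J_{\rm right}>J_{\rm left}$, so the right arc rises too. Near $\theta_0$, the graph of $\tau$ thus consists of the two arcs and $z_0$. This proves continuity, (a) and (b) there. The case $\epsilon=-1$ is the mirror image.

On the lines $\theta=\pm\Theta$ we have $V=iY$ with $Y$ real. We claim that $\pm Y'>0$ and that $Y\to\pm\infty$ in finite time. In type I, $Y=\pm e^{3s/2}v$, where $v''=e^{3s}v^3$ and $(v,v')\to(1,0)$ as $s\to-\infty$. So $v$ is convex and increasing, and blows up. In type II, $Y=3\pm e^{6s}+O(e^{12s})$. The quantity $\frac12Y'^2-\frac14(Y^2-9)^2$ tends to $0$ at $-\infty$ and has derivative $3Y'^2$, so it is positive and increasing. The claim follows.

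At the blow-up point on $\theta=\Theta$ we therefore have $\epsilon=-1$ and $J_{\rm left}=0$. So $J_{\rm right}=-6\pi\gamma$, and the right arc descends. Along the line, $\partial_\theta\Re V=-Y'<0$, so $\Re V>0$ just below it. Hence, for $\theta$ near $\Theta$, the graph of $\tau$ is the right arc, and $J<0$. The same argument applies at $-\Theta$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:model}}

\begin{proof}
By parts (a) and (c) of Lemma~\ref{lem:exit}, $\tau$ is not finite everywhere. Let $\theta_*$ be the smallest angle with $\tau(\theta_*)=\infty$. Then $J>0$ on $(-\Theta,\theta_*)$.

Put $W=W^{\theta_*}$ and $X=e^{z-i\theta_*}$. By Lemma~\ref{lem:energy}, $\widehat H$ has a limit $E$ as $X\to+\infty$. The lemma also applies on the part of $\Omega$ where $|\theta-\theta_*|\leqslant\pi/4$, since $|\arg W|\leqslant3\pi/4$ there. Hence
\begin{equation}\label{eq:HE}
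\widehat H=E+O(|X|^{-2})
\end{equation}
on each arc $|X|=\text{const}\geqslant1$ that starts on the positive axis and stays in that part of $\Omega$.

\emph{Step 1: $E$ is real.} We may assume $E\ne0$. The translates $W(X_j+\cdot)$, where $X_j\to+\infty$, are equicontinuous on $\R$ in the spherical metric. A subsequence converges to the restriction of a meromorphic solution $\Psi$ of $\Psi''+\Psi^3=0$ with energy $E$. Near the poles this follows from \eqref{eq:u}. The function $\Psi$ is elliptic and nonconstant, and $\Re\Psi\geqslant0$ on $\R$. So $\R$ is not dense in the period torus, and all horizontal lines close up there.

The heights of the horizontal lines on which $\Re\Psi\geqslant0$ form a closed, nonempty, proper subset of $\R$. A line whose height is a boundary point of this set contains a zero of $\Re\Psi$ or a pole of $\Psi$. At such a zero both $\Psi$ and $\Psi'$ are imaginary, so $E$ is real. At a pole, $\Psi=\pm i\sqrt2\,(x^{-1}+\frac1{10}Ex^3+\dots)$ in a centered coordinate $x$. As $\Re\Psi\geqslant0$ for real $x$ of both signs, $E$ is again real.

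\emph{Step 2: Suppose that $\tau<\infty$ and $J\neq0$ on an open interval with endpoint $\theta_*$. Then $E<0$, and there is $c>0$ such that, near $\theta_*$ in this interval,}
\begin{equation}\label{eq:width}
|\theta-\theta_*|\geqslant c\,e^{-\tau(\theta)} .
\end{equation}
Parametrize the graph of $\tau$ by $s=\log|X|\to\infty$. By Lemma~\ref{lem:exit}(b), $J$ has the sign of $\theta_*-\theta$, and $|J|\geqslant c|X|^3$. Since $a<0$, the sign of $b$, and so that of $dY/ds$, is constant. Furthermore
\[
|dY/ds|\geqslant|V'|\geqslant|2J|^{1/2}\geqslant c|X|^{3/2}.
\]
Fix a large $R$, and note that $|W|=|Y|/|X|$. For large $s$, the last estimate shows that $|W|<R$ cannot hold on a whole $s$-interval of length one. Where $|W|\geqslant R$, \eqref{eq:u} gives $|b|\geqslant\frac12Y^2$, and so $|d(1/Y)/ds|\geqslant\frac12$. As $1/Y$ is continuous at blow-up points, $|W|>R$ cannot hold on such an interval either.

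Each such interval therefore contains a point with $|W|=R$. At that point $\Im(X^4H)=J(1-Y/b)=(1+o(1))J$, and $H=E+O(|X|^{-2})$ by \eqref{eq:energy} and \eqref{eq:HE}. Thus
\[
E\sin4(\theta-\theta_*)=(1+o(1))\,J\,|X|^{-4}.
\]
This gives $E<0$ and \eqref{eq:width} at these points. By monotonicity of $\tau$, \eqref{eq:width} holds at all the others, with a smaller $c$.

Step 2 applies to $(-\Theta,\theta_*)$, so $E<0$.

\emph{Step 3: the other side of $\theta_*$.} Suppose that $\tau(\theta)<\infty$ and $J(\theta)=0$. Then $V$ is finite and $b=0$ at the exit point, so \eqref{eq:X4H} gives $\Re(X^4H)\geqslant\frac18Y^4-C$ there. On the other hand, apply Lemma~\ref{lem:energy} to $W^\theta$ on the real axis. Together with continuous dependence on compact intervals, it shows that $\widehat H\to E$ at $X=e^{\tau(\theta)}$ as $\theta\to\theta_*$. So, for $\theta$ near $\theta_*$,
\[
\Re(X^4H)\leqslant\tfrac12EX^4+C(X+|Y|)
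\]
at the exit point. The two bounds are incompatible when $X$ is large. Hence $J$ has no zeros near $\theta_*$, and $\tau$ has no finite local minima there.

Consequently, on a short interval to the right of $\theta_*$, either $\tau\equiv\infty$, or $\tau<\infty$ and Step 2 applies.

\emph{Step 4: conclusion.} By Steps 2 and 3, $W$ is holomorphic on a half-strip $\{\Re X\geqslant X_1,\ |\Im X|\leqslant c\}$, and $\widehat H$ is bounded there. Suppose that $|u|$ were very small at some real $X\geqslant X_1+1$. By \eqref{eq:u}, $u'$ would be close to $\pm i/\sqrt2$ on a disc of fixed radius about $X$. Then $u$ would vanish in that disc, which is impossible. So $W$ is bounded on $[1,\infty)$, hence so is $W'$, and $H\to E$. Replacing $W$ by $\kappa W(\kappa X)$, with $\kappa=(-4E)^{-1/4}$, makes the limit equal to $-\frac14$.
\end{proof}

\section{Solving the profile equation}\label{sec:solve}

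From now on, $\alpha$ is chosen at each end as in Proposition~\ref{prop:model}, and $W_\lambda$ is the solution from Lemma~\ref{lem:series}.

\subsection{Amplitude and phase}

Let $f(\zeta)=e^{i\pi/4}\operatorname{cn}(e^{i\pi/4}\zeta)$, where $\operatorname{cn}$ is the Jacobi function of modulus $1/\sqrt2$, and put $h=P/4$. Then
\[
f''+f^3=0,\qquad\tfrac12f'^2+\tfrac14f^4=-\tfrac14 .
\]
The quarter period of $\operatorname{cn}$ is $\sqrt2\,h$. The standard properties of $\operatorname{cn}$ \cite[Chapter~22]{DLMF} give the following.
\begin{itemize}
\item $f$ is even, $f(\zeta+P)=f(\zeta)$, and $f(\zeta+2h(1+i))=-f(\zeta)$.
\item The zeros and poles of $f$ are simple and lie on the lines $\Im\zeta\in h+2h\Z$, on each of which they alternate. Those on $\Im\zeta=h$ form the set $\cP=h(1+i)+2h\Z$.
\item $f(h)=1$, and $f$ is real on the line $\Re\zeta=h$. Consequently $\overline{f(\bar\zeta)}=f(\zeta+2h)$.
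\end{itemize}

Where $\frac12W'^2+\frac14W^4\ne0$, the formulas
\[
W=Af(\zeta),\qquad W'=A^2f'(\zeta)
\]
define local holomorphic coordinates $(A,\zeta)$ on phase space. In them, \eqref{eq:scaled} reads
\begin{equation}\label{eq:Azeta}
A'=Gff',\qquad\zeta'=A-Gf^2/A,
\end{equation}
with $f$ and $f'$ evaluated at $\zeta$. Put $B=A-Gf^2/(2A)$. If $A$ is near $1$, $G$ is small, and $\zeta$ stays away from the poles, then
\begin{equation}\label{eq:Bzeta}
B'=-\frac{G'f^2}{2A}+O(G^2),\qquad\zeta'=B-\frac{Gf^2}{2A},\qquad H=-\tfrac14B^4+O(G^2).
\end{equation}
Each remainder is $G^2$ times a bounded holomorphic function of $(B,\zeta,G)$.

\subsection{Long range estimates}

In this subsection and the next, $N=\Re\lambda$ is large and $\Im\lambda$ lies in a fixed bounded set. All estimates are uniform in such $\lambda$.

\begin{lemma}\label{lem:long}
There is a $\delta\in\C$ with $|\Im\delta|<h$, depending only on the model solution, such that the following holds. Let $0<Z_-<Z_+<L$. For large $N$, the solution $W_\lambda$ exists on $(0,NZ_+]$. For a fixed large $X_0$ and $X_0\leqslant X\leqslant NZ_+$, we have
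\begin{equation}\label{eq:rough}
A=1+O(|X|^{-2}),\qquad\zeta=X+\delta+O(|X|^{-1}).
\end{equation}
For $NZ_-\leqslant X\leqslant NZ_+$, we also have
\begin{equation}\label{eq:fine}
\Im(\zeta-X-\delta)=O(N^{-5/4}),\qquad\Im H=O(N^{-9/4}).
\end{equation}
\end{lemma}

\begin{proof}
First let $\lambda=\infty$. By Proposition~\ref{prop:model} we can choose the coordinates so that $A\to1$, and then $\zeta$ stays away from the poles. Integrating \eqref{eq:Bzeta} gives \eqref{eq:rough} for some $\delta$. On $\R+\delta$ the function $f$ is bounded and has nonnegative real part. Now $f$ is positive on $h+i(-h,h)$, so it takes negative values on each horizontal line with $h<\Im\zeta<3h$. After adding a multiple of the period $iP$, we thus have $|\Im\delta|<h$.

The function $g-\gamma Z^{-2}$ is holomorphic near $[0,Z_+]$, is real on the real axis, and vanishes at $0$. Hence, on $[1,NZ_+]$,
\[
G_\lambda-G_\infty=O(XN^{-3}),\qquad G_\lambda'-G_\infty'=O(N^{-3}),\qquad\Im G_\lambda=O(N^{-3}),
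\]
and $G_\lambda^{(j)}=O(X^{-2-j})$ for $j\leqslant2$. Let $\Delta B=B_\lambda-B_\infty$ and $\Delta\zeta=\zeta_\lambda-\zeta_\infty$. Both are $O(N^{-3})$ at $X_0$, by Lemma~\ref{lem:series}. While they are small, \eqref{eq:Bzeta} gives
\begin{align*}
|\Delta B'|&\leqslant CX^{-3}\big(|\Delta B|+|\Delta\zeta|\big)+CN^{-3},\\
|\Delta\zeta'|&\leqslant|\Delta B|+CX^{-2}\big(|\Delta B|+|\Delta\zeta|\big)+CXN^{-3}.
\end{align*}
Take first $X_0$ and then $M$ large. These inequalities then preserve the bounds
\begin{equation}\label{eq:compare}
|\Delta B|\leqslant MXN^{-3},\qquad|\Delta\zeta|\leqslant MX^2N^{-3},
\end{equation}
which therefore hold up to $X=NZ_+$. This proves existence and \eqref{eq:rough}.

Let $m$ be the mean of $f^2$ over $[0,P]$. It is real, since $\overline{f(\bar\zeta)}=f(\zeta+2h)$. Let $\Lambda$ be a primitive of $f^2-m$ on $|\Im\zeta|<h$; it is $P$-periodic. By \eqref{eq:Bzeta} and \eqref{eq:rough},
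\[
\big(B+\tfrac12mG+\tfrac12G'\Lambda(\zeta)\big)'=O(X^{-4}),\qquad
\big(\zeta+\tfrac12G\Lambda(\zeta)\big)'=B-\tfrac12mG+O(X^{-3}).
\]
For $\lambda=\infty$, these give $B=1-\frac12mG+O(X^{-3})$ and $\Im\zeta=\Im\delta+O(X^{-2})$. For finite $\lambda$, use \eqref{eq:compare} at $X=N^{3/4}$, and integrate the same two identities from there. The first gives $B=1-\frac12mG+O(N^{-9/4})$ on $[N^{3/4},NZ_+]$. So $\Im B$ and $\Im H$ are $O(N^{-9/4})$. The second then gives $\Im\zeta=\Im\delta+O(N^{-5/4})$.
\end{proof}

\begin{remark}\label{rem:vertical}
Consider a vertical segment of bounded length that starts at a large real $X$, and on which $X+\delta$ keeps a fixed distance from the poles of $f$. By \eqref{eq:Azeta}, $A'$ and $\zeta'-1$ are $O(|X|^{-2})$ on it, and $H'=O(|X|^{-3})$. So $W_\lambda$ continues along the segment, and the estimates of Lemma~\ref{lem:long} at its foot persist along it.
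\end{remark}

\subsection{Preparation for the proofs of the Main Theorems}

When $\lambda$ is not real, the real $Z$-axis corresponds to the ray $X=\lambda Z$. We must show that this ray meets no singularity and no zero.

\begin{lemma}\label{lem:ray}
Fix $Z_1\in(0,L)$ and $\eta>0$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $|\Im(\lambda Z_1+\delta)|\leqslant h-\eta$;
\item[(b)] $\Im(\lambda Z_1+\delta)=h+O(N^{-5/4})$ and $\operatorname{dist}(\lambda Z_1+\delta,\cP)\geqslant\eta$.
\end{enumerate}
Then, for large $N$, the solution $W_\lambda$ extends holomorphically and without zeros to the triangle with vertices $0$, $NZ_1$ and $\lambda Z_1$, with $0$ removed. Thus $w(Z)=\lambda W_\lambda(\lambda Z)$ is a nowhere vanishing solution of \eqref{eq:profile} on $(0,Z_1]$, and it is regular at $0$. Moreover,
\begin{equation}\label{eq:half}
\int_0^{Z_1}(w^4-w_0^4)\,dZ=-\tfrac13Z_1\lambda^4-\tfrac23\,w(Z_1)\,w'(Z_1)+O(N^2).
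\end{equation}
\end{lemma}

\begin{proof}
For any fixed $R$, the part of the triangle with $\Re X\leqslant R$ shrinks to $[0,R]$. There the first claim follows from Lemma~\ref{lem:series} and continuous dependence, since $W_\infty$ has no zeros on $(0,\infty)$.

For $\Re X\geqslant R$, continue along vertical segments from the real axis to the hypotenuse. Fix a small $\rho<\eta/4$, and take $R$ large. By Remark~\ref{rem:vertical}, $W_\lambda$ is finite and nonzero as long as $X+\delta$ avoids the discs of radius $\rho$ about the points of $\cP$. This settles case (a).

In case (b), consider a segment that enters one of these discs. It satisfies $cN\leqslant\Re X\leqslant NZ_1-\eta/2$. The hypotenuse has slope at least $c/N$, so the top of the segment lies at least $c'/N$ below the line $\Im(X+\delta)=h$. Let $\hat\delta$ be the value of $\zeta-X$ at the point of entry, and put $\hat f(X)=f(X+\hat\delta)$. By \eqref{eq:fine}, the zero or pole of $\hat f$ in the disc has distance at least $c'/(2N)$ from the segment. At the point of entry, the Cauchy data of $W_\lambda$ and $\hat f$ differ by $O(N^{-2})$. Throughout the disc, $G=O(N^{-2})$ and $G'=O(N^{-3})$.

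If the disc contains a zero, then $W_\lambda=\hat f+O(N^{-2})\neq0$ on the rest of the segment. If it contains a pole, we use $u=1/W_\lambda$, for which
\[
u'=\pm i\big(\tfrac12+Gu^2-2Hu^4\big)^{1/2},\qquad H'=\tfrac12G'u^{-2}.
\]
The function $\hat u=1/\hat f$ solves the first equation with $G=0$ and $H=-\frac14$. As long as $|u-\hat u|\leqslant\frac12|\hat u|$, we have $\int|u|^{-2}|dX|=O(N)$, and so $H=-\frac14+O(N^{-2})$. Gr\"onwall's inequality then gives $u-\hat u=O(N^{-2})=o(|\hat u|)$. So the assumed bound persists, and $W_\lambda$ is finite and nonzero on the whole segment.

It remains to prove \eqref{eq:half}. Let $e(Z)=\lambda^4H(\lambda Z)$ be the energy of $w$. Then
\[
\big(Ze-\tfrac12ww'\big)'=\tfrac34w^4+\big(g+\tfrac12Zg'\big)w^2 .
\]
Subtract the same identity for $w_0$, and integrate. There is no boundary term at $0$. Indeed, in type I the quantity $Ze-\frac12ww'$ tends to $0$. In type II it is $Z^{-3}$ times a holomorphic function of $Z^6$, whose value at $0$ is the same for $w$ and $w_0$. At the other end, $e(Z_1)=-\frac14\lambda^4+O(N^2)$.

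The function $g+\frac12Zg'$ is holomorphic near $[0,Z_1]$, and it is $O(Z^4)$ in type II. Write the integral of $(g+\frac12Zg')w^2$ in the variable $X$, and move the contour to the two legs of the triangle. There $W_\lambda$ is bounded for $|X|\geqslant1$, so the integral is $O(N^2)$.
\end{proof}

\subsection{The proof of Main Theorem~\ref{thm:nonreal}}

\begin{proof}
Take $g$ and $L=L_{|k|}$ from Lemma~\ref{lem:red0} or Lemma~\ref{lem:red1}. The index $j=1$ refers to the left end. The index $j=2$ refers to the right end, where we use the coordinate $L-Z$. Let $\delta_1,\delta_2$ be the phases from Lemma~\ref{lem:long}, and put
\[
\Pi_n=nP+2h(1+i),\qquad\lambda^0=\frac{\Pi_n-\delta_1-\delta_2}{L}=\frac PL(n+\nu).
\]
This defines $\nu$, and $0<\Im\nu<1$ because $|\Im\delta_j|<h$. The number $\beta=\Im\lambda^0$ is positive and does not depend on $n$. Put $Z_j=(h-\Im\delta_j)/\beta$. Then $Z_1+Z_2=L$, and the points
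\[
p_j(n)=\lambda^0Z_j+\delta_j
\]
lie on the line $\Im\zeta=h$. Their sum is $\Pi_n$, so they have the same distance from $\cP$.

\emph{Step 1: the choice of $n$.} We claim that this distance can be kept above some $2\eta>0$ for infinitely many $n$. We have $p_1(n+1)-p_1(n)=4hZ_1/L$. If $\Im\delta_1\ne\Im\delta_2$, this is not in $2h\Z$, and one of any two consecutive integers works.

The right end has type I, so we are free to replace its model solution by the complex conjugate. This replaces $\delta_2$ by $\bar\delta_2+2h$. We can therefore arrange $\Im\delta_1\ne\Im\delta_2$, unless both vanish. In that case $p_1(n)$ is constant modulo $2h$, and conjugation shifts it by $h$. So one of the two choices works for all $n$.

\emph{Step 2: matching.} Let $n$ be a large integer as in Step 1. Let $\lambda_1,\lambda_2$ lie in a closed disc of small fixed radius about $\lambda^0$. Continue the solution $W_{\lambda_j}$ of the $j$th end along the real axis, and then vertically to $X=\lambda_jZ_j$. This is possible by Remark~\ref{rem:vertical}. Denote the values at that point by $A_j$, $\zeta_j$ and $H_j$, and consider the equations
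\begin{equation}\label{eq:match}
\lambda_1A_1-\lambda_2A_2=0,\qquad\zeta_1+\zeta_2-\Pi_n=0 .
\end{equation}
Their left hand sides are continuous in $(\lambda_1,\lambda_2)$. By \eqref{eq:rough} they equal
\[
\lambda_1-\lambda_2+O(n^{-1}),\qquad Z_1(\lambda_1-\lambda^0)+Z_2(\lambda_2-\lambda^0)+O(n^{-1}).
\]
The linear part is invertible, so Brouwer's fixed point theorem gives a solution, and $\lambda_j=\lambda^0+O(n^{-1})$.

Put $w_j=\lambda_jA_jf(\zeta_j)$ and $w_j'=(\lambda_jA_j)^2f'(\zeta_j)$. Since $f(\Pi_n-\zeta)=-f(\zeta)$, equations \eqref{eq:match} imply
\begin{equation}\label{eq:cauchy}
w_1=-w_2,\qquad w_1'=w_2' .
\end{equation}

\emph{Step 3: smoothness.} Both halves see the same value of $g$ at the matching point, so \eqref{eq:cauchy} gives $\lambda_1^4H_1=\lambda_2^4H_2$. By \eqref{eq:rough} and \eqref{eq:fine}, the number $\lambda_1/\lambda_2-1$ is $O(n^{-2})$, and its imaginary part is $O(n^{-9/4})$. Hence $\Im(\lambda_1-\lambda_2)=O(n^{-5/4})$. By \eqref{eq:fine}, the imaginary part of the second equation in \eqref{eq:match} is
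\[
Z_1\Im\lambda_1+Z_2\Im\lambda_2=L\beta+O(n^{-5/4}).
\]
So $\Im\lambda_j=\beta+O(n^{-5/4})$, and condition (b) of Lemma~\ref{lem:ray} holds at both ends. Define
\[
w(Z)=\begin{cases}\ \ \lambda_1W_{\lambda_1}(\lambda_1Z),&0<Z\leqslant Z_1,\\ -\lambda_2W_{\lambda_2}\big(\lambda_2(L-Z)\big),&Z_1\leqslant Z<L.\end{cases}
\]
By \eqref{eq:cauchy}, this is a solution of \eqref{eq:profile}. It has no zeros and is regular at both ends. Lemma~\ref{lem:red0} or Lemma~\ref{lem:red1} turns it into a smooth complex Yang--Mills connection $\nabla_n$ on $E_k$.

\emph{Step 4: the action.} Add the formulas \eqref{eq:half} for the two halves. The boundary terms cancel by \eqref{eq:cauchy}. With the $w_0$ of the left end, which is bounded on $[Z_1,L)$, we get
\[
\int_0^L(w^4-w_0^4)\,dZ=-\tfrac13L(\lambda^0)^4+O(n^2)=-\frac{P^4}{3L^3}(n+\nu)^4+O(n^2).
\]
Now \eqref{eq:S0} and \eqref{eq:S1} give the stated value of $\cS(\nabla_n)$.
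\end{proof}

\subsection{The proof of Main Theorem~\ref{thm:negative}}

\begin{proof}
Take $g$ from Lemma~\ref{lem:red1}. Put $T=L_1/2$, and define the real numbers $\lambda^0$ and $\nu$ by
\[
\lambda^0=\frac{nP+h-\Re\delta}{T}=\frac{2P}{L_1}(n+\nu).
\]
For $\lambda$ in a closed disc of small fixed radius about $\lambda^0$, condition (a) of Lemma~\ref{lem:ray} holds with $Z_1=T$. Let $A$ and $\zeta$ be the amplitude and phase at $X=\lambda T$. By \eqref{eq:rough}, the continuous map
\[
\lambda\longmapsto T^{-1}(\Re\zeta-nP-h)+i\Im(\lambda A)
\]
equals $\lambda-\lambda^0+O(n^{-1})$. So it has a zero $\lambda=\lambda^0+O(n^{-1})$.

For this $\lambda$, the number $\lambda A$ is real, and $\zeta$ lies on a vertical line on which $f$ is real. Hence $w(T)=\lambda Af(\zeta)$ is real and $w'(T)=(\lambda A)^2f'(\zeta)$ is imaginary. Since $g$ is real and symmetric about $T$, the formula
\[
w(L_1-Z)=\overline{w(Z)}
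\]
extends $w$ to a solution on $(0,L_1)$. This solution has no zeros and is regular at both ends. By \eqref{eq:half},
\[
\int_0^{L_1}w^4\,dZ=2\Re\int_0^Tw^4\,dZ=-\tfrac13L_1(\lambda^0)^4+O(n^2).
\]
Lemma~\ref{lem:red1} now gives a smooth complex Yang--Mills connection on $E_{\pm1}$ whose action is real and equals $16c_1(n+\nu)^4+O(n^2)$.
\end{proof}

\end{document}
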